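\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\cO{{\mathcal O}}
\def\Spec{{\rm Spec}\,}
\def\Pic{{\rm Pic}}
\newcommand{\cf}{{\it cf.\/}\ }

\title[A regular Dolgachev surface over $\Z$]
{A regular Dolgachev surface over $\Z$ with the counting function of a toric surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a regular, flat, projective $\Z$-scheme of relative dimension two which has exactly $q^2+10q+1$ points over every finite field $\F_q$ and whose generic fiber has Kodaira dimension one. It has the zeta function of a toric surface, but is not defined over $\F_1$. It is smooth over $\Z[1/307]$. We also show that no finite set of primes obstructs the existence of smooth surfaces of this kind.
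\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The basic test for a scheme $X$ over $\Z$ to come from the field with one element is numerical: the number of points of $X(\F_q)$ should be a polynomial $N(q)$. This is Condition Z of C.~Soul\'e \cite{Soule}. A.~Connes and C.~Consani \cite{CC} interpreted the Taylor coefficients of $N$ at $q=1$ by means of a graded functor, and built such a functor for Chevalley groups out of the Bruhat decomposition. This led them to a notion of $\F_1$-scheme which accounts for the polynomial form of $N$.

\smallskip

Over $\C$ it is well known that cohomology does not detect a decomposition of this kind. I.~Dolgachev found simply connected elliptic surfaces which have the cohomology of a rational surface and are not rational (\cf \cite{Dolgachev}). Over $\Z$ the situation is much more rigid. By the theorems of V.~Abrashkin and J.-M.~Fontaine \cite{Abrashkin, Fontaine}, the generic fiber of a smooth projective surface over $\Z$ carries no holomorphic form of positive degree. S.~Schr\"oer \cite{Schroer} proved that there is no Enriques surface over $\Z$, by analyzing the reduction at $2$ of a surface with constant Picard scheme. F.~Bernasconi, G.~Martin and Z.~Patakfalvi \cite{BMP} review the resulting classification, and leave open the existence of smooth projective surfaces over $\Z$ of Kodaira dimension one or two. We consider two questions.\smallskip

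\noindent$\bullet$~Is a regular projective surface over $\Z$ defined over $\F_1$ as soon as it has, for {\it every} $q$, the counting function of a toric surface?\smallskip

\noindent$\bullet$~Can smooth surfaces of Kodaira dimension one over $\Z$ be excluded, as Enriques surfaces are, by looking at small primes?\smallskip

The answer to both is negative. Our main result (Theorem~\ref{mainthm}) is the construction of a regular, flat, projective $\Z$-scheme $X$ of relative dimension two, with geometrically integral fibers, such that\smallskip

\noindent$-$~$\#X(\F_q)=q^2+10q+1=(q-1)^2+12(q-1)+12$ for all prime powers $q$;\smallskip

\noindent$-$~$X$ is smooth over $\Z[1/307]$;\smallskip

\noindent$-$~all the smooth fibers of $X$ are minimal surfaces of Kodaira dimension one.\smallskip

\noindent The zeta function of $X$ is thus $\zeta(s)\zeta(s-1)^{10}\zeta(s-2)$, with no exceptional Euler factor. This is the zeta function of a smooth toric surface with twelve fixed points. In Theorem~\ref{localthm} we show that one can also prescribe good reduction at any finite set of primes.

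We do {\it not} obtain a surface which is smooth over all of $\Z$. The fiber of $X$ at $307$ has cusps along one curve, and the problem raised in \cite{BMP} remains open.

\smallskip

Over $\C$, a Dolgachev surface is obtained from a rational elliptic surface by logarithmic transformations of orders $2$ and $3$. These use roots of unity of those orders, so the main difficulty lies at the primes $2$ and $3$. We use instead the classical description of the same surface as a sum of two torsors, each of which is a Halphen pencil (\cf \cite{CD}, Chapter~V). Halphen pencils are blow-ups of the plane and cause no trouble at these primes. In \S\,\ref{halphen} we write down two families of them and compute their Jacobians. The Jacobians agree when a Diophantine equation holds, and our example comes from its solution
$$
61^2+192=7^4+216\cdot 7 .
$$
In \S\,\ref{dolg} we add the two torsors over $\P^1_\Z$. Their multiple fibers meet only modulo $307$. Because $2$ and $3$ are coprime, this collision affects neither the regularity of $X$ nor its number of points.

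\section{On $\F_1$-schemes and curves of genus one}\label{review}

In this section we collect the facts that will be used later.

\subsection{Rationality of $\F_1$-schemes}

An $\F_1$-scheme in the sense of \cite{CC}, \S\,5, consists of a $\Z$-scheme $X$, a locally representable functor on monoids, and a transformation between them which is bijective on fields. Sort the points of this functor with values in a field according to the prime ideal on which they vanish. One obtains abelian groups $H_x$ and morphisms
\begin{equation}\label{strata}
\Spec\Z[H_x]\to X
\end{equation}
which are jointly bijective on points with values in any field (\cf also \cite{LPL}). This is the only property we need. It has the following well known consequence.

\begin{lem}\label{rational}
If $X$ underlies an $\F_1$-scheme and $X_\C$ is an integral variety, then $X_\C$ is rational.
\end{lem}

\proof The generic point of $X_\C$ lifts to a $\C(X)$-point of some $\Spec\C[H_x]$. It is centered at a prime $\mathfrak p$ with residue field $\C(X)$. A minimal prime $\mathfrak q\subset\mathfrak p$ also maps to the generic point. The injectivity of \eqref{strata} on points with values in the residue field of $\mathfrak q$ gives $\mathfrak q=\mathfrak p$. Hence $\C(X)$ is the field of fractions of $\C[H]$, where $H$ is the quotient of $H_x$ by its torsion. The group $H$ embeds in the free abelian group $\C(X)^*/\C^*$, so it is free. \endproof

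\subsection{Jacobians}\label{jac}

Let $K$ be a field of characteristic zero. For $c_4,c_6\in K$ with $c_4^3\neq c_6^2$, we say that a curve has {\it invariants} $(c_4,c_6)$ if it is smooth of genus one with Jacobian $y^2=x^3-27c_4x-54c_6$. We use two classical formulas (\cf \cite{Fisher}, Theorem~4.4 and \S\,7). Each is valid whenever the displayed quantities satisfy $c_4^3\ne c_6^2$.

The curve $\eta^2=A\xi^4+B\xi^3+C\xi^2+E$ has invariants
\begin{equation}\label{quartic}
c_4=12AE+C^2,\qquad c_6=\tfrac12\,(72ACE-27B^2E-2C^3).
\end{equation}
The plane cubic $x^3+By^3+Cz^3+Uyz^2+Mxyz=0$ has invariants
\begin{equation}\label{cubic}
\begin{aligned}
c_4&=M^4-216\,BCM,\\
c_6&=-M^6-540\,BCM^3+5832\,B^2C^2+864\,BU^3 .
\end{aligned}
\end{equation}

\section{Three rational surfaces}\label{halphen}

From now on $R$ is a subring of $\Q$. We fix $a,a_1,a_2\in R$ and a {\it unit} $e\in R^*$, and put $b=a_1^2+4a_2$. For $m=1,2,3$ we define polynomials $W_m,g_m\in R[x,y]$ by
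\begin{align*}
W_1&=y^2+axy+y-x^3+5ax+a^3+7, & g_1&=1,\\
W_2&=y^2+a_1xy-x^3-a_2x^2-ex, & g_2&=ex+W_2,\\
W_3&=y^2+axy+y-x^3, & g_3&=y-W_3+axW_3+W_3^2,
\end{align*}
and we set
$$
t_m=W_m^{\,m}/g_m .
$$
Let $F_m\subset\P^2_R$ be the Weierstrass cubic $W_m=0$, with its flex $O$ at infinity. Put $\tau_1=O$ and $\tau_2=\tau_3=(0,0)$. In {\it every} fiber over $\Spec R$, the curve $F_m$ is integral and $\tau_m$ is a smooth point of exact order $m$. Indeed the tangent at $\tau_2$ is vertical, and the tangent at $\tau_3$ is inflectional. For $m=2,3$ the polynomial $g_m$ vanishes to order at least $m$ at $(0,0)$.

\subsection{The surfaces $Y_m$}

Blow up the section $O$ of $\P^2_R$. Then blow up the section over $O$ of the strict transform of $F_m$, and continue until eight blow-ups have been made. Finally blow up the section $\tau_m$ of the strict transform of $F_m$. The result is a smooth projective $R$-scheme $Y_m$, whose formation commutes with base change.

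We denote by $F_m$, $L$ and $E_1,\dots,E_9$ the strict transforms of the cubic, of the line at infinity and of the nine exceptional divisors. The divisor $F_m$ is anticanonical, and its normal bundle is $\cO_{F_m}(O-\tau_m)$. The curves $E_1,\dots,E_7$ form a chain of $(-2)$-curves, and $L$ is a $(-2)$-curve meeting $E_3$. These eight curves form a Dynkin diagram of type $\mathsf E_8$ and are disjoint from $F_m$.

\begin{prop}\label{pencil}
The function $t_m$ defines a flat morphism $Y_m\to\P^1_R$ with the following properties.

$(i)$ The fiber over the section $0$ is the divisor $mF_m$.

$(ii)$ The geometric fibers over $\A^1_R$ are irreducible. Outside the section $0$ they have multiplicity one.

$(iii)$ The fiber over the section $\infty$ is a divisor $\sum_{i=0}^8n_i\Theta_i$, where the $\Theta_i$ are smooth over $R$. In every geometric fiber they are the nine components of a configuration of Kodaira type ${\rm II}^*$.
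\end{prop}

\proof We write $W,g,F$ for $W_m,g_m,F_m$. Near $O$, the functions $z=x/y$ and $f=W/y^3$ are relative coordinates, and $1/y$ is the product of $f+z^3$ by a unit. For $i\le 8$ the valuation $v_i$ along $E_i$ is monomial, with $v_i(z)=1$ and $v_i(f)=i$. Therefore, in every characteristic,
$$
v_i(y)=-\min(i,3),\quad v_i(x)=1-\min(i,3),\quad v_i(W)=i-3\min(i,3).
$$
Before the ninth blow-up one thus has ${\rm div}\,W=F-\Phi$, where
$$
\Phi=3L+2E_1+4E_2+6E_3+5E_4+4E_5+3E_6+2E_7+E_8 .
$$
The poles of $x$ and $y$ are bounded by $2\Phi$ and $3\Phi$, so those of $g$ are bounded by $m\Phi$. Taking into account the vanishing of $g$ at $(0,0)$ when $m>1$, we see that $1$ and $g/W^m$ are sections of $\cO(mF)$ on $Y_m$. They are linearly independent in every fiber, because $v_1(g/W^m)=2$.

Fix a geometric fiber $Y$ of $Y_m$ over $\Spec R$. The normal bundle $N$ of $F$ has exact order $m$, so $N^k$ has no cohomology for $0<k<m$. The exact sequences
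$$
0\to\cO((k-1)F)\to\cO(kF)\to N^k\to0
$$
give $h^0(kF)=1$ and $h^1(kF)=0$ for $0\le k<m$. They then show that $|mF|$ is a pencil without base points. Hence $t_m$ is a morphism and $(i)$ holds. This morphism is flat, being equidimensional between regular schemes. On $Y$ it has connected fibers, since $h^0(mF)=2$. It is a relatively minimal fibration of genus one, since $K_Y=-F$.

The curves $E_1,\dots,E_7,L$ lie in a single fiber. This is the fiber over $\infty$, since $t_m$ has a pole along $E_1$. They span a negative definite lattice, so that fiber has at least nine components. The rank of $\Pic\,Y$ is $10$, so the sum over all fibers of the number of components minus one is at most $8$. Thus the fiber over $\infty$ has exactly nine components and all the others are irreducible.

Suppose that a fiber is of the form $kD$ with $k>1$. The class of $F$ is primitive, as $F\cdot E_9=1$. Hence $k$ divides $m$ and $D\sim(m/k)F$. Then $h^0(D)=1$, which forces $D=(m/k)F$. This proves $(ii)$.

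The only fiber in Kodaira's list with nine components which contains a diagram $\mathsf E_8$ is ${\rm II}^*$. Its ninth component has multiplicity one. Let $\Theta_1,\dots,\Theta_8$ be the divisors $E_1,\dots,E_7,L$, and let $n_i$ be their multiplicities in ${\rm II}^*$. Then $\Theta_0=t_m^*(\infty)-\sum_{i\geq1}n_i\Theta_i$ is a relative effective divisor, whose geometric fibers are this ninth component. This proves $(iii)$. \endproof

\subsection{Their Jacobians}

Put
\begin{equation}\label{gammas}
\gamma_2=-b^3+576\,be,\qquad \gamma_3=-a^6+540\,a^3+5832 .
\end{equation}

\begin{prop}\label{invariants}
The generic fiber $C_m$ of $t_m$, a curve over $\Q(t_m)$, has invariants
$$
\begin{array}{ll}
(b^2+192\,e,\ \gamma_2-864\,t_2)&\text{if } m=2,\\[2pt]
(a^4+216\,a,\ \gamma_3-864\,t_m)&\text{if } m=1,3.
\end{array}
$$
\end{prop}

\proof We write $t,W$ for $t_m,W_m$. The curve $C_1$ has the Weierstrass equation $W=t$. With the usual notation, $b_2=a^2$, $b_4=-9a$ and $b_6=4t-4a^3-27$. The formulas $c_4=b_2^2-24b_4$ and $c_6=-b_2^3+36b_2b_4-216b_6$ give the result.

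On $C_2$ one has $W^2=t(ex+W)$. Put $\xi=x/W$ and $\eta=(2y+a_1x)/W$. Then $W=t(e\xi+1)$, so $\xi$ and $\eta$ generate the function field. The identity
$$
(2y+a_1x)^2=4x^3+bx^2+4(ex+W)
$$
becomes
$$
\eta^2=4et\,\xi^4+4t\,\xi^3+b\,\xi^2+4/t ,
$$
and we apply \eqref{quartic}.

On $C_3$ put $\xi=x/W$ and $\nu=a\xi+1-W/t$. The equation $W^3=tg_3$ reads $y=W(1-W\nu)$. Moreover $W=t(a\xi+1-\nu)$, so $\xi$ and $\nu$ generate the function field. Substitute these expressions in $x^3=y^2+axy+y-W$ and divide by $W^3$. One finds
$$
\xi^3=t^{-1}-2\nu-a\xi\nu+t\nu^2(a\xi+1-\nu).
$$
With $\rho=1-t\nu$, this is the chart $\rho+t\nu=1$ of the plane cubic
$$
\xi^3+t\,\nu^3-t^{-1}\rho^3-\nu\rho^2+a\,\xi\nu\rho=0 ,
$$
and we apply \eqref{cubic}. \endproof

\section{Dolgachev surfaces over $\Z$}\label{dolg}

We keep the notation of \S\,\ref{halphen} and assume that
\begin{equation}\label{dioph}
b^2+192\,e=a^4+216\,a,\qquad d:=\frac{\gamma_3-\gamma_2}{864}\in R .
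\end{equation}
Let $B=\P^1_R$ with coordinate $t$, and let $K=\Q(t)$. We view $Y_1,Y_2,Y_3$ as $B$-schemes by setting
$$
t=t_1=t_2+d=t_3 .
$$
The double fiber of $Y_2$ then lies over $t=d$, and the triple fiber of $Y_3$ over $t=0$. By Proposition~\ref{invariants}, the curves $C_2$ and $C_3$ can be made into torsors under the same elliptic curve $E=C_1$ over $K$. The class $[C_m]\in H^1(K,E)$ is killed by $m$, since $C_m$ carries a divisor of degree $m$. We let $C$ be the torsor defined by
$$
[C]=[C_2]+[C_3].
$$
Our surface will be a model of $C$ over $B$.

\subsection{Admissible models}

\begin{defn}\label{adm}
Let $U$ be an \'etale $B$-scheme of finite type. An admissible model over $U$ is a regular scheme $Y$, flat and projective over $U$, whose generic fibers are smooth curves of genus one, and which fulfills the following conditions.

$(a)$ The geometric fibers outside $U_\infty=U\times_B\{\infty\}$ are irreducible.

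$(b)$ The inverse image of $U_\infty$ is a divisor $\sum_{i=0}^8 n_i\Theta_i$, where the $\Theta_i$ are smooth over $U_\infty$. In every geometric fiber they are the components of a configuration of type ${\rm II}^*$.
\end{defn}

These conditions are stable under \'etale base change. By Proposition~\ref{pencil}, each $Y_m$ is admissible over $B$. The next lemma is a form of the argument of Matsusaka and Mumford \cite{MM}.

\begin{lem}\label{extend}
Let $Y,Y'$ be admissible models over $U$. Every isomorphism of their generic fibers extends uniquely to an isomorphism $Y\simeq Y'$.
\end{lem}

\proof Uniqueness follows from flatness and separatedness. Over the local ring of a point of codimension one of $U$, both schemes are regular models without exceptional curves of the first kind. The minimal regular model of a curve of genus one is unique (\cite{Liu}, Theorem~9.3.21). Hence the isomorphism extends over an open set $U'\subset U$ whose complement has codimension at least two.

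Let $H$ be a relatively ample line bundle on $Y$. Its restriction over $U'$ extends to a line bundle $H'$ on the regular scheme $Y'$. The degree of $H'$ on the fibers is locally constant and positive, so $H'$ is ample on the irreducible fibers. Its degree on the fibers of $\Theta'_i\to U_\infty$ is also locally constant. It is positive, because $U'$ is dense in $U_\infty$. Thus $H'$ is ample on every fiber, and so it is relatively ample.

The direct images of $H^{n}$ and $H'^{\,n}$ on $U$ agree over $U'$. They therefore agree over $U$, since the parts removed from the normal schemes $Y$ and $Y'$ have codimension at least two. One concludes by taking ${\rm Proj}$. \endproof

\begin{prop}\label{descent}
Suppose that $C$ has an admissible model over each member of an \'etale covering of $B$. Then it has an admissible model over $B$.
\end{prop}

\proof By Lemma~\ref{extend} the local models carry a descent datum. It is effective if they have relatively ample line bundles compatible with it (\cite{SGA1}, VIII.7.8).

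Let $H$ be the closure, in each local model, of a fixed effective divisor of degree $\delta>0$ on $C$. The diagram ${\rm II}^*$ has no symmetry, so the descent datum respects each $\Theta_i$. It also respects $H$. The numbers $h_i=H\cdot\Theta_i$ are therefore constant along the connected section $\infty$, and $\sum n_ih_i=\delta$.

The image of the matrix $(\Theta_i\cdot\Theta_j)$ in $\Q^9$ is the hyperplane $\sum n_ix_i=0$. Hence there are $c_j\in\Q$ such that
$$
\Big(H+\sum_j c_j\Theta_j\Big)\cdot\Theta_i=\delta\Big/\sum_j n_j>0,\qquad i=0,\dots,8 .
$$
A positive multiple of this divisor is integral, relatively ample and compatible with the descent datum. \endproof

\begin{lem}\label{away}
Locally for the \'etale topology on the complement of the section $t=0$, the curve $C$ has the admissible model $Y_2$. On the complement of the section $t=d$ the same holds with $Y_3$.
\end{lem}

\proof By Proposition~\ref{pencil}, every geometric fiber of $Y_3\to B$ outside $t=0$ has a smooth point. This morphism thus has sections over an \'etale covering of the complement of $t=0$. Over the function fields of this covering one has $[C_3]=0$, and so $C\simeq C_2$. The other case is identical. \endproof

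\subsection{The smooth fibers}

\begin{prop}\label{smooth}
Assume \eqref{dioph} with $e,d\in R^*$. Then $C$ has an admissible model $f:X\to B$, and $X$ is smooth and projective over $R$. Moreover:

$(i)$ One has $\omega_{X/R}^{\otimes6}\simeq f^*\cO(1)$. All the geometric fibers of $X$ over $R$ are minimal surfaces of Kodaira dimension one.

$(ii)$ The group $H^2(X_{\overline\Q},\Q_\ell(1))$ has dimension $10$ and is spanned by divisors defined over $\Q$.

$(iii)$ One has $\#X(\F_q)=q^2+10q+1$ for every finite field $\F_q$ over $R$.
\end{prop}

\proof The sections $t=0$ and $t=d$ are disjoint, so $X$ exists by Lemma~\ref{away} and Proposition~\ref{descent}. \'Etale locally on $B$ it is isomorphic to $Y_2$ or to $Y_3$. It is therefore smooth over $R$.

The surface $X_\C$ is a relatively minimal elliptic surface with exactly two multiple fibers, $2F_2$ and $3F_3$. By Lemma~\ref{extend}, the surface $Y_{m,\C}$ has the same fibers as $Y_{1,\C}$ apart from its multiple fiber. All three surfaces $Y_{m,\C}$ have Euler number $12$. Hence the multiple fibers have the same Euler numbers as the corresponding fibers of $Y_{1,\C}$, and $X_\C$ has Euler number $12$ as well. Noether's formula gives $\chi(\cO_{X_\C})=1$.

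By Kodaira's canonical bundle formula (\cite{BHPV}, V.12),
$$
K_{X_\C}\sim-P+F_2+2F_3,\qquad 6K_{X_\C}\sim(-6+3+4)P=P,
$$
where $P$ is a fiber. The second relation descends to $\Q$. It then extends to $X$, because the closed fibers of $X\to\Spec R$ are integral principal divisors. This proves $(i)$.

Since $f_*\cO(F_2+2F_3)=\cO$ over $\C$, the first relation gives $p_g(X_\C)=0$. As $\chi(\cO_{X_\C})=1$, the odd Betti numbers vanish and the second one is $10$. The nine curves $\Theta_i$ and any horizontal divisor are numerically independent. They can all be defined over $\Q$, which proves $(ii)$. Assertion $(iii)$ follows from $(ii)$ by smooth proper base change and the trace formula. \endproof

The complex surface $X_\C$ is a Dolgachev surface of type $(2,3)$. In particular it is simply connected (\cf \cite{Dolgachev}).

\subsection{The collision of the multiple fibers}\label{collision}

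We now take
\begin{equation}\label{solution}
R=\Z,\qquad a=7,\qquad a_1=1,\quad a_2=15,\qquad e=1 .
\end{equation}
Then $b=61$, and both sides of the first equation in \eqref{dioph} equal $3913$. One computes
$$
\gamma_2=-191845,\qquad\gamma_3=73403,\qquad \gamma_3-\gamma_2=265248=864\cdot307 .
$$
Thus $d$ is the prime number $307$. The sections $t_3=t=0$ and $t_2=t-307=0$ meet at a single closed point $z\in B$. There $t_2,t_3$ form a regular system of parameters. The discriminant of the equation $W_1=t$ at $t=0$ is
$$
(3913^3-73403^2)/1728=316^3 ,
$$
which is prime to $307$. So this equation defines an elliptic curve $\cE$ over a neighborhood of $z$. By Lemma~\ref{extend} it coincides there with $Y_1$.

Let $A$ be the strict henselization of $B$ at $z$, and $M$ its field of fractions. The ring
$$
A'=A[s,r]/(s^2-t_2,\ r^3-t_3)
$$
is regular local with parameters $s,r$. The group $G=\mu_2\times\mu_3$ acts on it.

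\begin{prop}\label{local}
There is an injective homomorphism $\iota:G\to\cE(A)$ such that $C_M$ is the generic fiber of
\begin{equation}\label{quotient}
(\cE\times_A\Spec A')/G,
\end{equation}
where $G$ acts on $\cE$ by translation through $\iota$. Consequently $C$ has an admissible model over an \'etale neighborhood of $z$.
\end{prop}

\proof Let $m\in\{2,3\}$, and lift $[C_m]$ to a class $\kappa_m\in H^1(M,E[m])$. Since $m$ is invertible in $A$, one has $\cE[m]\simeq\mu_m^2$ over $A$. So $\kappa_m$ is a pair of elements of $M^*/M^{*m}$.

Let $\mathfrak p\ne(t_m)$ be a prime of height one of $A$, and let $M_{\mathfrak p}$ be the field of fractions of the strict henselization of $A_{\mathfrak p}$. By Proposition~\ref{pencil} $(ii)$, the curve $C_m$ has a point over $M_{\mathfrak p}$. The restriction of $\kappa_m$ to $M_{\mathfrak p}$ thus comes from $E(M_{\mathfrak p})/mE(M_{\mathfrak p})$. This group is zero, because $E$ has good reduction and multiplication by $m$ is finite \'etale on $\cE$. Hence both components of $\kappa_m$ have valuation divisible by $m$ at $\mathfrak p$.

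The ring $A$ is factorial and its units are $m$-th powers. It follows that $\kappa_m$ is the image of the Kummer class of $t_m$ under a homomorphism $\iota_m:\mu_m\to\cE[m]$. Suppose that $\iota_m$ were trivial. Then $C_m$ would have an $M$-point, and $Y_m$ would have a section over $A_{(t_m)}$. This is impossible, because a section of a regular model meets the closed fiber in a component of multiplicity one. As $m$ is prime, $\iota_m$ is injective.

The homomorphism $\iota=\iota_2+\iota_3$ is injective because $2$ and $3$ are coprime. The class of $C_M$ is the image under $\iota$ of the $G$-torsor $\Spec(A'\otimes_AM)$. Replacing $\iota$ by $-\iota$ if the sign convention requires it, we obtain \eqref{quotient}.

The group $G$ acts freely on $\cE$, so the quotient \eqref{quotient} is regular. It is projective over $A$, and it is flat because the order of $G$ is invertible. Its geometric fibers are irreducible, since $G$ is transitive on the geometric fibers of $\Spec A'\to\Spec A$.

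The homomorphism $\iota$ and the isomorphism of the generic fiber with $C$ are defined over some \'etale neighborhood of $z$. We may assume that it avoids $\infty$, that $6$ is invertible and $\cE$ is smooth over it, and that $\iota$ is a closed immersion. The same quotient is then an admissible model over this neighborhood. \endproof

\subsection{The counting function}

\begin{thm}\label{mainthm}
There is a regular, flat, projective $\Z$-scheme $X$ of relative dimension two, with geometrically integral fibers, which has the following properties.

$(i)$ $X$ is smooth over $\Z[1/307]$, and its geometric fibers over this ring are minimal surfaces of Kodaira dimension one.

$(ii)$ $\#X(\F_q)=q^2+10q+1$ for every prime power $q$.

$(iii)$ No $\Z$-scheme whose generic fiber is a variety birational to $X_\Q$ underlies an $\F_1$-scheme.
\end{thm}

\proof Take the data \eqref{solution}. By Lemma~\ref{away}, Proposition~\ref{local} and Proposition~\ref{descent}, the curve $C$ has an admissible model $X\to\P^1_\Z$. It is regular, flat and projective. Each fiber of $X$ over $\Spec\Z$ is flat over the projective line, with geometrically integral generic fiber. It is therefore geometrically integral.

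By Lemma~\ref{extend}, the restriction of $X$ to $\Z[1/307]$ is the scheme of Proposition~\ref{smooth}. This gives $(i)$, and also $(ii)$ for $q$ prime to $307$. Assertion $(iii)$ follows from $(i)$ and Lemma~\ref{rational}.

It remains to prove $(ii)$ when $q$ is a power of $307$. The scheme $Y_1$ is obtained from $\P^2_\Z$ by blowing up nine sections, so it has $q^2+10q+1$ points over $\F_q$. It thus suffices to show that
\begin{equation}\label{fibercount}
\#X_u(\F_q)=\#Y_{1,u}(\F_q),\qquad\forall\,u\in\P^1(\F_q).
\end{equation}

For $u=\infty$, both reduced fibers are trees of nine smooth rational curves, each defined over $\F_q$. Both have $9q+1$ points.

Let $u\ne0,\infty$. Then $C_2$ and $C_3$ are both trivial over an \'etale neighborhood of $u$. By Lemma~\ref{extend}, the fiber $X_u$ is geometrically isomorphic to the Weierstrass cubic $Y_{1,u}$. It has a smooth $\F_q$-point. If $X_u$ is smooth, this follows from the Hasse bound. Otherwise its normalization has $q+1$ points, of which at most two lie over the singular point. Hence $X$ has a section over an \'etale neighborhood of $u$ with residue field $\F_q$. Over this neighborhood $C\simeq E$, and Lemma~\ref{extend} gives $X_u\simeq Y_{1,u}$ over $\F_q$.

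Finally let $u=0$, which lies over $z$. Since $6[C]=0$, there is a $K$-morphism $\pi:C\to E$ such that $\pi(c+P)=\pi(c)+6P$. On the generic fiber of \eqref{quotient} it has the form $(P,s,r)\mapsto6P+Q$. The point $Q$ is $G$-invariant, so it belongs to $E(M)$. By Lemma~\ref{extend}, translation by $Q$ extends to $\cE$ over $A$. Thus $\pi$ extends to a morphism over $A$. By faithfully flat descent, it extends to a morphism $X\to Y_1$ over the local ring of $B$ at $z$.

We obtain a morphism $(X_z)_{\rm red}\to Y_{1,z}$ defined over $\F_{307}$. Geometrically, and up to a translation, it is the isogeny $\cE_z/\iota(G)\to\cE_z$ induced by multiplication by $6$. Smooth curves of genus one over a finite field have rational points, and isogenous elliptic curves have the same number of points. This proves \eqref{fibercount}. \endproof

\section{Good reduction at prescribed primes}\label{final}

The prime $307$ belongs to the solution \eqref{solution}, and is not an obstruction to the problem.

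\begin{thm}\label{localthm}
Let $S$ be a finite set of primes. There is a Dolgachev surface of type $(2,3)$ over $\Q$ which has good reduction at every prime of $S$, and whose second cohomology group is spanned by divisors defined over $\Q$.
\end{thm}

\proof We may assume that $2,3,307\in S$. Let $R$ be the ring of rational numbers which are integral at all primes of $S$. For integers $a,k$ put
$$
a_1=a,\qquad a_2=3k,\qquad b=a^2+12k,\qquad e=(a^4+216a-b^2)/192 .
$$
The first equation in \eqref{dioph} holds. Both $e$ and $d$ are polynomials in $(a,k)$ with coefficients in $\Z[1/6]$, and
$$
(e,d)=(1,307)\ \text{ at }(a,k)=(7,1),\qquad (e,d)=(-3/4,\,59/4)\ \text{ at }(a,k)=(0,1).
$$
By the Chinese remainder theorem, choose $(a,k)$ close to $(0,1)$ in the $307$-adic topology, and close to $(7,1)$ in the $p$-adic topology for the other primes $p\in S$. Then $e,d\in R^*$, and Proposition~\ref{smooth} applies. \endproof

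Suppose that one wants to exclude smooth surfaces of Kodaira dimension one over $\Z$. By Theorem~\ref{localthm}, it is not enough to use the triviality of the Galois action on divisor classes together with good reduction at finitely many primes. By Theorem~\ref{mainthm}, it is not enough to use regularity together with the zeta function.

The scheme $X$ of Theorem~\ref{mainthm} fails to be smooth over $\Z$ only along the curve $(X_z)_{\rm red}$. Near this curve it is, \'etale locally, the product of a line with the scheme $r^3-s^2=307$. We do not know whether some other construction avoids such a collision altogether.

\end{document}
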